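\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cx}{\tilde x}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\pa}{\partial}
\newcommand{\g}{\gamma}
\newcommand{\f}{\varphi}

\title[Cauchy transforms of relative twisted cycles]
{Cauchy transforms of relative twisted cycles and
solutions to Lauricella's system $F_D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give an elementary proof of Matsumoto's theorem that, for all complex
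parameters, integration identifies a relative twisted homology group with
the local solution space of Lauricella's system $\cF_D(a,b,c)$.
The derivatives of the integral over a cycle determine the Cauchy transform
of the cycle, and the jumps of this transform determine the cycle.
Hence integration is injective, and a dimension count shows that it is
bijective. The proof uses no cohomology groups and no intersection forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Intro}
Lauricella's system $\cF_D(a,b,c)$ in the variables $x_1,\dots,x_m$ is
solved by integrals of the multivalued $1$-form $u(t)\f_0$, where
\begin{equation}
\label{eq:u}
u(t)=t^{b_1+\cdots+b_m-c}(t-1)^{c-a}\prod_{i=1}^m(t-x_i)^{-b_i},
\qquad \f_0=\frac{dt}{t-1}.
\end{equation}
When no exponent of this form is an integer, it is classical that twisted
cycles give every solution; see \cite{DM}, and \cite{M1} for weaker
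conditions. Matsumoto \cite{M2} found a statement which needs no condition.
Let $T$ be the part of $\P^1$ on which the branches of $u(t)\f_0$ are
holomorphic, let $D=T\cap\{0,x_1,\dots,x_m,1,\infty\}$, and let $\cL$ be the
local system spanned by the branches of $u(t)$. His main theorem
\cite[Theorem 8.2]{M2} says that
$$
\jmath_{\f_0}:H_1(T,D;\cL)\ni\g^u\mapsto\int_\g u(t)\f_0
$$
is an isomorphism onto the local solution space for all $a,b,c$.
Relative homology also describes the solutions to $A$-hypergeometric
systems, under conditions on the parameters and by $\mathcal D$-module
methods; see \cite{LZ}.

The proof in \cite{M2}, the only one known to us for unrestricted
parameters, shows that a Wronskian does not vanish. It rests on the
comparison of three relative twisted de Rham complexes, the perfectness of
the period pairing, a cohomology basis obtained by evaluating intersection
numbers, and the action of $\pa/\pa x_j$ on cohomology
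\cite[Theorems 4.4, 4.6, 6.2, 6.4 and Lemma 8.1]{M2}.

In this paper, we prove the theorem by recovering a cycle from its integral.
We allow the points $0,1,\infty$ to move together with $x_1,\dots,x_m$;
by M\"obius covariance, the extended integral is determined by the original
one. Its $n$-th derivative with respect to a finite point $x_i\notin T$ of
exponent $-b_i$ is
$$
b_i(b_i+1)\cdots(b_i+n-1)\int_\g\frac{u(t)\f_0}{(t-x_i)^n}.
$$
The condition $x_i\notin T$ says exactly that the factor in front is
non-zero for all $n$. So we know the Taylor series of the Cauchy transform
$\int_\g u(t)\f_0/(t-z)$ at every puncture of $T$. We place $\g$ on a graph
each of whose faces contains a puncture. The transform is then known on
every face, and its jumps across the edges give the coefficients of $\g$.
Integral and non-integral parameters are treated by the same argument.

The tools come from earlier work. The pair $(T,D)$ and the use of arcs and
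loops in \S\ref{sec:RTH} are taken from \cite[\S3]{M2}. The symmetric
treatment of the $m+3$ points follows Deligne and Mostow \cite{DM}.
The homogeneity and the equations in Lemma \ref{lem:Phi}, and the argument
for Lemma \ref{lem:upper}, are classical; see \cite[\S1.1]{L} for exponents
in $(-1,0)$. Cauchy type integrals are applied to the vanishing of moments by
Pakovich, Roytvarf and Yomdin \cite{PRY}. Closest to our method is the work
of Gavrilov and Pakovich \cite{GP}, who study the vanishing of a hyperelliptic
Abelian integral by regarding its derivatives as moments. Our contribution is
the observation that the moments at all punctures of $T$ are available and
suffice for Matsumoto's theorem.

No result of these papers is assumed below. In particular, we prove that the
integrals are solutions and that both spaces have dimension $m+1$.
We do not treat the further results of \cite{M2} on intersection forms,
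Pfaffian systems and circuit matrices.

\section{The system $\cF_D(a,b,c)$}
\label{sec:FD}
Let $m\ge1$, and let $a$, $b=(b_1,\dots,b_m)$ and $c$ be arbitrary complex
parameters. With $\pa_i=\pa/\pa x_i$, the system $\cF_D(a,b,c)$ consists of
the equations $L_if=0$ $(1\le i\le m)$ and $E_{ij}f=0$ $(1\le i<j\le m)$,
where
\begin{align}
\label{eq:L}
L_i&=(1-x_i)\sum_{j=1}^m x_j\pa_i\pa_j+[c-(a+1)x_i]\pa_i
-b_i\sum_{j=1}^m x_j\pa_j-ab_i,\\
\label{eq:E}
E_{ij}&=(x_i-x_j)\pa_i\pa_j-b_j\pa_i+b_i\pa_j.
\end{align}
We consider it on
$$
X=\{x\in\C^m\mid 0,x_1,\dots,x_m,1\textrm{ are distinct}\}.
$$
Fix $\dot x\in X$, and let $\Sol_{\dot x}(a,b,c)$ be the space of holomorphic
solutions on a sufficiently small polydisc $W\subset X$ around $\dot x$.

\begin{lemma}
\label{lem:upper}
We have $\dim\Sol_{\dot x}(a,b,c)\le m+1$.
\end{lemma}

\begin{proof}
For a solution $f$, the equation $E_{ij}f=0$ expresses $\pa_i\pa_jf$
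$(i\ne j)$ as a linear combination of $f,\pa_1f,\dots,\pa_mf$ with
coefficients holomorphic on $X$. Then $L_if=0$ does the same for $\pa_i^2f$.
By induction, every derivative of $f$ is such a combination. Thus the values
of $f,\pa_1f,\dots,\pa_mf$ at $\dot x$ determine the Taylor series of $f$.
\end{proof}

\section{Relative twisted cycles on a graph}
\label{sec:RTH}
We put $(x_0,x_{m+1},x_{m+2})=(0,1,\infty)$ and
$$
b_0=c-\sum_{i=1}^m b_i,\qquad b_{m+1}=a-c+1,\qquad b_{m+2}=1-a.
$$
The form $u(t)\f_0$ has exponent $-b_i$ at $x_i$ for $0\le i\le m+2$, and
\begin{equation}
\label{eq:sum}
b_0+b_1+\cdots+b_{m+2}=2.
\end{equation}
With $\N_0=\{0,1,2,\dots\}$, the pair $(T,D)$ is therefore given by
$$
D=\{x_i\mid -b_i\in\N_0\},\qquad P=\{x_i\mid -b_i\notin\N_0\},
\qquad T=\P^1-P.
$$
In terms of $(\beta,n)=\beta(\beta+1)\cdots(\beta+n-1)$, we have
\begin{equation}
\label{eq:key}
x_i\in P\iff (b_i,n)\ne0\ \textrm{ for all }n\in\N_0.
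\end{equation}

The branches of $u(t)$ are meromorphic on $T$, and their constant multiples
form a local system $\cL$ of rank one. The group $H_1(T,D;\cL)$ is the first
homology group of finite chains in $T$ loaded with branches of $u(t)$, modulo
chains in $D$. Since $u(t)\f_0$ is holomorphic on $T$, its integral over a
relative cycle converges and depends only on the homology class.

By (\ref{eq:sum}), the set $P$ is not empty. Fix $x_k\in P$.
Use for a moment a coordinate on $\P^1$ in which $x_k$ is at infinity, and
take a point $\dot t$ of the plane lying on no real line through two of the
other $m+2$ points. For $i\ne k$, we define a path $\ell_i$ starting at
$\dot t$ as follows.
\begin{itemize}
\item If $x_i\in D$, then $\ell_i$ is the segment from $\dot t$ to $x_i$.
\item If $x_i\in P$, then $\ell_i$ is the positively oriented boundary of a
thin triangle which has a vertex at $\dot t$ and contains $x_i$ in its
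interior.
\end{itemize}
We take the triangles so thin that these $m+2$ figures meet only at $\dot t$.
The paths $\ell_i$ are the edges of a graph $\Gamma$ with vertex set
$\{\dot t\}\cup D$. Its faces, that is, the components of $\P^1-\Gamma$, are
the open triangles and one outer cell containing $x_k$. Hence
\begin{equation}
\label{eq:faces}
\textrm{each face of $\Gamma$ is a $2$-cell containing exactly one point
of $P$.}
\end{equation}
Choose a branch of $u(t)$ at $\dot t$, and let $\ell_i^u$ be $\ell_i$ loaded
with its continuation.

\begin{lemma}
\label{lem:lower}
The group $H_1(T,D;\cL)$ is the space of chains
\begin{equation}
\label{eq:cycle}
\g^u=\sum_{i\ne k}\kappa_i\ell_i^u\qquad(\kappa_i\in\C)
\end{equation}
whose boundary has coefficient $0$ at $\dot t$. In particular,
$\dim H_1(T,D;\cL)\ge m+1$.
\end{lemma}

\begin{proof}
By (\ref{eq:faces}), pushing each punctured face onto its boundary gives a
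deformation retraction of $T$ onto $\Gamma$. So
$H_1(T,D;\cL)=H_1(\Gamma,D;\cL)$. The cellular chain complex of $(\Gamma,D)$
is $\C^{m+2}\to\C$, generated by the edges and the vertex $\dot t$, and its
first homology group is the kernel of this map.
\end{proof}

We make these choices at $x=\dot x$. As $x$ moves in $W$, we keep $\dot t$
and the loops fixed, let the end of each arc follow its point of $D$, and
continue the branch at $\dot t$. The coefficient of $\dot t$ in the boundary
of $\ell_i^u$ is $-1$ for an arc and $e^{-2\pi\sqrt{-1}b_i}-1$ for a loop,
independently of $x$. The cycles (\ref{eq:cycle}) with constant $\kappa_i$
are thus the flat sections of the homology bundle over $W$. As in \cite{M2},
we identify them with the elements of the fiber $H_1(T,D;\cL)$ at $\dot x$.

\section{Euler type integrals with $m+3$ movable points}
\label{sec:Euler}
Now let all entries of $\cx=(x_0,\dots,x_{m+2})$ vary near
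$\xi=(0,\dot x,1,\infty)$. We use the coordinate $w=1/x_{m+2}$ for the last
entry, and put
$$
\eta_{\cx}=U(t,\cx)\,dt,\qquad
U(t,\cx)=(1-wt)^{-b_{m+2}}\prod_{i=0}^{m+1}(t-x_i)^{-b_i}.
$$
The branch at $\dot t$ is chosen so that $\eta_{\cx}=u(t)\f_0$ for
$\cx=(0,x,1,\infty)$. By (\ref{eq:sum}), in the coordinate $\tau=1/t$ this
form reads
$$
-(\tau-w)^{-b_{m+2}}\prod_{i=0}^{m+1}(1-x_i\tau)^{-b_i}\,d\tau.
$$
The factors belonging to the points of $D$ are polynomials. So each branch of
$\eta_{\cx}$ is holomorphic in $(t,\cx)$ near every point of
$\Gamma\times\{\xi\}$, including the ends of the arcs. For a cycle
(\ref{eq:cycle}), we obtain a holomorphic function
$$
\Phi(\cx)=\sum_{i\ne k}\kappa_i\int_{\ell_i(\cx)}\eta_{\cx}
$$
near $\xi$, where again the loops are fixed and each arc $\ell_i(\cx)$ ends
at $x_i$. Its restriction $F(x)=\Phi(0,x,1,\infty)$ is $\int_\g u(t)\f_0$.

\begin{lemma}
\label{lem:Phi}
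\begin{enumerate}
\item Let $g(t)=(pt+q)/(rt+s)$ be given by a matrix in $SL_2(\C)$ close to
the identity. Then, with principal values of the powers,
\begin{equation}
\label{eq:cov}
\Phi(g\cx)=K\,\Phi(\cx),\qquad
K=(p+qw)^{b_{m+2}}\prod_{i=0}^{m+1}(rx_i+s)^{b_i}.
\end{equation}
In particular, $\Phi(\lambda\cx)=\lambda^{-a}\Phi(\cx)$ for $\lambda$ close
to $1$.
\item We have $E_{ij}\Phi=0$ for $1\le i<j\le m+1$, where $E_{ij}$ is defined
by (\ref{eq:E}).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $dg(t)=dt/(rt+s)^2$ and
$$
g(t)-g(x_i)=\frac{t-x_i}{(rt+s)(rx_i+s)},\qquad
1-\frac{g(t)}{g(x_{m+2})}=\frac{1-wt}{(rt+s)(p+qw)}.
$$
The powers of $rt+s$ cancel by (\ref{eq:sum}). So
$g^*\eta_{g\cx}=K\eta_{\cx}$ near $\dot t$, and hence along every edge.
The path $g(\ell_i(\cx))$ is a small deformation of $\ell_i(g\cx)$ with the
same end points, except that $\dot t$ is replaced by $g(\dot t)$. The
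integrals over the segment from $\dot t$ to $g(\dot t)$ cancel in the sum,
because $\g^u$ has no boundary at $\dot t$. Cauchy's theorem now gives
(\ref{eq:cov}). For $p=s^{-1}=\lambda^{1/2}$ and $q=r=0$, we have
$K=\lambda^{b_{m+2}-1}=\lambda^{-a}$.

\smallskip\noindent
(2) From $\pa_iU=b_iU/(t-x_i)$, we get
$$
E_{ij}U=b_ib_jU\Big(\frac{x_i-x_j}{(t-x_i)(t-x_j)}
-\frac1{t-x_i}+\frac1{t-x_j}\Big)=0.
$$
Thus $E_{ij}$ annihilates the integral over any edge which ends at neither
$x_i$ nor $x_j$. For an arc ending at $x_j$, Leibniz' rule gives
$$
E_{ij}\int_{\dot t}^{x_j}U\,dt=\big((x_i-x_j)\pa_i+b_i\big)V,
\qquad V=U(x_j,\cx).
$$
This is zero, since $V$ is the product of $(x_j-x_i)^{-b_i}$ and a function
independent of $x_i$. As $E_{ij}=-E_{ji}$, the same applies to an arc ending
at $x_i$.
\end{proof}

\begin{proposition}
\label{prop:solution}
The function $F(x)=\int_\g u(t)\f_0$ belongs to $\Sol_{\dot x}(a,b,c)$.
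\end{proposition}

\begin{proof}
The equations $E_{ij}F=0$ are contained in Lemma \ref{lem:Phi} (2).
Put $\theta=\sum_{j=1}^mx_j\pa_j$. By the homogeneity in Lemma
\ref{lem:Phi} (1), we have $\pa_{m+1}\Phi=-(\theta+a)F$ at
$\cx=(0,x,1,\infty)$. Hence, at these points,
$$
0=E_{i,m+1}\Phi
=\big[(1-x_i)\pa_i(\theta+a)-(a-c+1)\pa_i-b_i(\theta+a)\big]F=L_iF,
$$
where the last equality follows from
$\pa_i\theta=\pa_i+\sum_{j=1}^mx_j\pa_i\pa_j$.
\end{proof}

\section{The isomorphism onto $\Sol_{\dot x}(a,b,c)$}
\label{sec:iso}

\begin{theorem}[Matsumoto]
\label{th:main}
For all complex parameters $a,b,c$ and every $\dot x\in X$, the map
$$
\jmath_{\f_0}:H_1(T,D;\cL)\ni\g^u\mapsto\int_\g u(t)\f_0
\in\Sol_{\dot x}(a,b,c)
$$
is an isomorphism, and both spaces have dimension $m+1$.
\end{theorem}

\begin{proof}
The linear map $\jmath_{\f_0}$ takes values in $\Sol_{\dot x}(a,b,c)$ by
Proposition \ref{prop:solution}. By Lemmas \ref{lem:upper} and
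\ref{lem:lower}, it suffices to show that it is injective.

Let $\g^u$ be a cycle (\ref{eq:cycle}) with $F=0$ on $W$. Every $\cx$ near
$\xi$ is the image of a point $(0,x,1,\infty)$, $x\in W$, under a M\"obius
transformation close to the identity. So $\Phi=0$ near $\xi$ by
(\ref{eq:cov}).

At $x=\dot x$, consider the Cauchy transform
$$
C(z)=\int_\g\frac{u(t)\f_0}{t-z},
$$
which is holomorphic on $\P^1-\Gamma$. No edge ends at a point of $P$, so we
can differentiate $\Phi$ with respect to such a point under the integral
sign. For a finite point $x_i\in P$, and for $\infty$ if it belongs to $P$,
we obtain respectively
$$
\pa_i^n\Phi(\xi)=(b_i,n)\int_\g\frac{u(t)\f_0}{(t-x_i)^n},\qquad
\pa_w^n\Phi(\xi)=(b_{m+2},n)\int_\g t^nu(t)\f_0.
$$
By (\ref{eq:key}), we may divide by the factors in front. Expanding
$1/(t-z)$ into a geometric series, which converges uniformly for
$t\in\Gamma$, we find
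\begin{equation}
\label{eq:Taylor}
C(z)=\sum_{n=1}^\infty\frac{\pa_i^n\Phi(\xi)}{(b_i,n)}(z-x_i)^{n-1},
\qquad
C(z)=-\sum_{n=0}^\infty\frac{\pa_w^n\Phi(\xi)}{(b_{m+2},n)}z^{-n-1}
\end{equation}
for $z$ near $x_i$ and near $\infty$, respectively. Since $\Phi=0$, the
function $C$ vanishes near every point of $P$. By (\ref{eq:faces}) and the
identity theorem, it vanishes on all of $\P^1-\Gamma$.

Take a small disc $\Delta$ around a smooth interior point of an edge
$\ell_j$, so that $\Gamma$ crosses $\Delta$ in a single subarc of $\ell_j$.
Pushing this subarc to the right onto $\pa\Delta$ does not change $C(z)$ for
$z$ in the left part of $\Delta$, and continues it to a holomorphic function
$C_+$ on $\Delta$. Pushing it to the left, we similarly obtain the
continuation $C_-$ from the right part. By Cauchy's integral formula,
\begin{equation}
\label{eq:jump}
C_+(z)-C_-(z)=\kappa_j\int_{\pa\Delta}\frac{U(t,\xi)\,dt}{t-z}
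=2\pi\sqrt{-1}\,\kappa_j\,U(z,\xi)\qquad(z\in\Delta).
\end{equation}
Both $C_+$ and $C_-$ are zero, while $U(z,\xi)$ is not. Therefore
$\kappa_j=0$ for every $j\ne k$, and $\g^u=0$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The map $\jmath_{\f_0}$ does not depend on $\Gamma$, and it commutes
with continuation in $x$. It is therefore an isomorphism of local systems
on $X$, and $W$ may be replaced by any simply connected domain in $X$.
\item The proof also gives the inverse of $\jmath_{\f_0}$. A solution $F$
determines $\Phi$ by (\ref{eq:cov}), then $C$ by (\ref{eq:Taylor}), and then
the coefficients $\kappa_j$ by (\ref{eq:jump}).
\end{enumerate}
\end{remark}

\begin{example}
Let $a=-1$ and $b_1=\cdots=b_m=c=0$. Then $u(t)\f_0=dt$, $b_{m+2}=2$,
$T=\C$ and $D=\{0,x_1,\dots,x_m,1\}$. The $m+1$ cycles $\ell_j^u-\ell_0^u$
$(1\le j\le m+1)$ give the solutions $x_1,\dots,x_m,1$. For the $j$-th of
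them, we have
$$
\Phi=\frac{x_j-x_0}{(1-wx_0)(1-wx_j)},\qquad
\frac{\pa_w^n\Phi(\xi)}{(2,n)}=\frac{x_j^{n+1}}{n+1}.
$$
So (\ref{eq:Taylor}) gives $C(z)=\log(1-x_j/z)$, which jumps by
$2\pi\sqrt{-1}$ across the path from $0$ to $x_j$, as in (\ref{eq:jump}).
Here the only puncture is $\infty$, which shows why we let the three
normalized points move.
\end{example}

\begin{thebibliography}{PRY}

\bibitem[DM]{DM}
Deligne P. and Mostow G.D.,
Monodromy of hypergeometric functions and non-lattice integral monodromy,
\textsl{Publ. Math. Inst. Hautes \'Etudes Sci.}, \textbf{63} (1986), 5--89.

\bibitem[GP]{GP}
Gavrilov L. and Pakovich F.,
Moments on Riemann surfaces and hyperelliptic Abelian integrals,
arXiv:1107.3029.

\bibitem[LZ]{LZ}
Lee T.-J. and Zhang D.,
Twisted GKZ hypergeometric functions and relative cohomology,
arXiv:2302.08430.

\bibitem[L]{L}
Looijenga E.,
Uniformization by Lauricella functions---an overview of the theory of
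Deligne--Mostow, in
\textsl{Arithmetic and Geometry Around Hypergeometric Functions},
Progr. Math., 260, Birkh\"auser, Basel, 2007; arXiv:math/0507534.

\bibitem[M1]{M1}
Matsumoto K.,
The monodromy representations of local systems associated with
Lauricella's $F_D$,
\textsl{Kyushu J. Math.}, \textbf{71} (2017), 329--348.

\bibitem[M2]{M2}
Matsumoto K.,
Relative twisted homology and cohomology groups associated with
Lauricella's $F_D$, arXiv:1804.00366.

\bibitem[PRY]{PRY}
Pakovich F., Roytvarf N. and Yomdin Y.,
Cauchy type integrals of algebraic functions,
arXiv:math/0312353.

\end{thebibliography}
\end{document}
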